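\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{S\arabic{lem}}
\newtheorem{Assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\rj}{r_{\mathrm J}}

\title{\bf Alignment tests for joint components in multi-source factor models of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding which score directions are shared by several data sources requires the null distribution of a measure of their alignment. Kim and Jung (2026) found such a distribution for bounded ranks, distinct and known signal strengths, and a joint direction that is a singular vector of every block. We remove these restrictions. For signals of arbitrary rank, we construct a studentized statistic that is asymptotically standard normal when selected singular subspaces coincide. The spectral condition is that the selected singular values remain separated from the others after noise is added; for bounded ranks it is the Baik--Ben Arous--P\'ech\'e condition. Under a further gap condition, the same limit holds when the subspaces only intersect, and the joint and individual ranks may be proportional to the sample size. The underlying estimator of misalignment is locally asymptotically minimax. For bounded ranks we also give a fully data-driven test in closed form.
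\end{abstract}

\section{Introduction}

In a multi-source study, several blocks of variables are recorded on the same $n$ subjects. Integrative factor models split the signal in each block into a joint part, whose scores are common to all blocks, and an individual part (Lock et al., 2013). The number of joint components is commonly chosen by comparing principal angles with perturbation bounds or resampled thresholds (Feng et al., 2018; Sergazinov et al., 2024).

Kim and Jung (2026) treat this choice as a testing problem. Building on Bao et al.\ (2021), they prove asymptotic normality of an alignment statistic when one designated singular vector is the same in all blocks. The centering uses the true signal-to-noise ratios (SNRs), and the assumptions force the ranks to be bounded. They leave open the case in which the score subspaces overlap without sharing singular vectors. The restriction on ranks also matters: in their breast cancer example, $n=616$ and the estimated ranks are $180$, $215$, $41$ and $183$.

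Several other results are close. Andreou et al.\ (2019) test the number of factors common to two panels when there are finitely many pervasive factors. Yoon et al.\ (2026) estimate a shared rank from almost sure limits in finite-rank spiked covariance models. Song et al.\ (2026) allow growing ranks and obtain minimax risk bounds for a bias-corrected estimator of a two-block intersection of known dimension. Vallet et al.\ (2012) estimate quadratic forms in one signal projection of arbitrary rank, and Pereira et al.\ (2024) prove central limit theorems for estimators of $\tr f_1(\Sigma_1)f_2(\Sigma_2)$ in covariance models. The last problem resembles our Theorem~\ref{thm:eq}. The joint rank, however, is governed by extreme eigenvalues of a sum of projections, which have no such product form.

We obtain null distributions at bounded SNR without a fixed bound on the ranks. Our statistic cancels the bias by adding imaginary noise to the data. This device and the accompanying variance estimator are due to Stefanski (1989) and Stefanski and Cook (1995). Unbiased estimation of a polynomial approximant is also standard (Cai and Low, 2011). The new step is to control the resulting statistic all the way to the spectral separation threshold. The isometry of Bargmann (1961) moves the problem to a model with complex noise, whose spectrum we locate by a factorization in free probability. The free-probabilistic ideas go back to Biane (1997) and Lehner (1999).

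Section~\ref{sec:model} gives the model, Section~\ref{sec:theory} the limit theorems, and Section~\ref{sec:method} their implementation. All proofs are in Section~\ref{sec:proofs}.

\section{Integrative multi-source factor model}\label{sec:model}

We observe $K\ge2$ blocks, scaled so that
\[
X_k=A_k+\sigma_kE_k\in\mathbb R^{p_k\times n},\qquad k\in[K].
\]
The $A_k$ are deterministic and all entries of the $E_k$ are independent $N(0,1/n)$. Until Section~\ref{sec:method} the noise levels are known and equal to one. The singular values $\lambda_{k,i}$ of $A_k$, $i\le p_k\wedge n$, are then the SNRs. They are unknown and may be repeated, and $A_k$ may have full rank.

Fix a window $(a_k,b_k)$ for each block, with $0<a_k<b_k<\infty$. Let $P_k$ project onto the right singular vectors of $A_k$ whose singular values lie in the window. Put
\[
r_k=\rank P_k,\qquad R=\sum_kr_k,\qquad L=\sum_k(I-P_k),\qquad \rj=\dim\ker L .
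\]
The kernel of $L$ is the intersection of the selected subspaces. If each window contains all nonzero singular values, $\rj$ is the usual joint rank. A narrower window may select a single singular vector, or discard any number of weak components. Write $\ell_1\le\dots\le\ell_n$ for the eigenvalues of $L$. For a tuple $Z=(Z_k)$ of matrices, $\|Z\|=\max_k\|Z_k\|$ is the operator norm.

\section{Theory of alignment testing}\label{sec:theory}

Let $y_k=p_k/n$ and define
\[
S_k(\zeta)=\frac1n\sum_{i\le p_k\wedge n}\frac1{|\zeta^2-\lambda_{k,i}^2|^2},\qquad
T_k(\zeta)=\frac1n\sum_{i\le p_k\wedge n}\frac{\lambda_{k,i}^2}{|\zeta^2-\lambda_{k,i}^2|^2},
\]
\[
\chi_k(\zeta)=T_k(\zeta)+\bigl\{|\zeta|^4S_k(\zeta)^2+|y_k-1|S_k(\zeta)\bigr\}^{1/2}.
\]

\begin{Assumption}[high-dimensional regime and separation]\label{a1}
The number $K$ is fixed, and there are constants $\tau,\delta\in(0,1)$ and $C_0$ such that, for every $k$:
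\begin{enumerate}
\item $y_k\in[\tau,1/\tau]$ and $\|A_k\|\le C_0$;
\item each endpoint $a\in\{a_k,b_k\}$ is at distance at least $\delta$ from zero and from the singular values of $A_k$, and $\chi_k(a)\le1-\delta$.
\end{enumerate}
\end{Assumption}

The inequality $\chi_k(a)<1$ is a form of the classical criterion for a gap in the signal spectrum to persist in the sample spectrum (Dozier and Silverstein, 2007; Vallet et al., 2012). If $\rank A_k=o(n)$, then $\chi_k(a)=\sqrt{y_k}/a^2+o(1)$, and the criterion becomes $a>y_k^{1/4}$. Thus every configuration allowed by Kim and Jung satisfies Assumption~\ref{a1}, with windows either around single spikes or around all of them.

\subsection{The alignment statistic}

We measure misalignment by $f(A)=\tr\varphi(L)$, for one of two functions $\varphi$:
\begin{align}
\varphi(z)&=z(K-z),& f(A)&=\sum_{k<l}\|P_k-P_l\|_F^2;\label{feq}\\
\varphi(z)&=z\,\mathbf 1\{\re z<\theta\},& f(A)&=\sum_{j:\,\ell_j<\theta}\ell_j .\label{fj}
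\end{align}
Here $\theta\in(0,K)$ is a fixed cut. Let $\psi_k(z)=\mathbf 1\{a_k<\re\sqrt z<b_k\}$. This function is holomorphic off two parabolas, and $P_k=\psi_k(A_k^\top A_k)$.

The domains of holomorphy of $\psi_k$ and $\varphi$ have simply connected components. By the Bernstein--Walsh theorem and a diagonal argument, there are real polynomials $\psi_{k,n}$ and $\varphi_n$ of degree at most $\log^2n$ that approximate them with error $O(n^{-12})$ on each compact subset of these domains. The polynomials depend only on $n$, $K$, the windows and the cut. For complex matrices $Z_k$, set
\[
h(Z)=\tr\varphi_n\Bigl(KI-\sum_k\psi_{k,n}(Z_k^\top Z_k)\Bigr),
\]
where $\top$ is the transpose without conjugation.

Let $E'$ be an independent copy of $E$, and let $\E'$ denote expectation over it. For a polynomial $q$ write $\Wc q(X)=\E'q(X+iE')$. Our statistics are the real numbers
\begin{equation}\label{stat}
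\hat f=\Wc h(X),\qquad \hat v=\hat f^{\,2}-\Wc(h^2)(X).
\end{equation}
We reject when $\hat f>z_\alpha\max(\hat v,0)^{1/2}$, where $z_\alpha$ is the upper $\alpha$-quantile of $N(0,1)$.

\subsection{Asymptotic alignment of selected subspaces}

\begin{thm}[Null distribution for equal subspaces]\label{thm:eq}
Suppose Assumption~\ref{a1} holds and $r_1=\dots=r_K=s$, where $1\le s\le(1-\tau)n$. Use \eqref{feq}. Under $H_0:P_1=\dots=P_K$,
\[
\hat f/\sqrt{\hat v}\xrightarrow{d}N(0,1).
\]
\end{thm}

The hypothesis in Theorems 1 and 2 of Kim and Jung is the case $s=1$ with $\rank A_k$ bounded. Here neither $s$ nor $\rank A_k$ need be bounded, and the statistic does not use the values of the SNRs.

\subsection{Extension to the joint rank}

Now let the selected subspaces contain individual components as well. The joint directions may be arbitrary combinations of singular vectors.

\begin{Assumption}[gap between joint and individual directions]\label{a2}
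For a constant $g\in(0,K-\theta]$ and some $s=s_n\ge1$, we have $\ell_s\le\theta-g$ and $\ell_{s+1}\ge\theta+g$. Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $R\le c_*g^2n$;
\item[(ii)] for every $k$, both endpoints are at distance at least $C_*/g$ from zero and from the singular values of $A_k$.
\end{enumerate}
Here $c_*>0$ depends only on the windows and the constants in Assumption~\ref{a1}, and $C_*$ depends only on $K$ and $\tau$.
\end{Assumption}

Condition (i) allows ranks proportional to $n$ at any fixed margin above the separation threshold. Condition (ii) puts no restriction on the ranks once the separation exceeds a constant. At fixed SNR and comparable ranks, $g\asymp\sqrt{R/n}$ is also the scale at which the second-order term in the two-block minimax lower bound of Song et al.\ (2026) becomes of order one.

\begin{thm}[Null distribution for the joint rank]\label{thm:joint}
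Suppose Assumptions~\ref{a1} and~\ref{a2} hold and $(K-1)n-R+s\ge\tau n$. Use \eqref{fj}. Under $H_0:\rj=s$,
\[
\hat f/\sqrt{\hat v}\xrightarrow{d}N(0,1).
\]
\end{thm}

The last condition keeps the hypothesis nontrivial: if $(K-1)n-R+s\le0$, a dimension count already gives $\rj\ge s$. The statistic does not use $s$. Applying the theorem to a subset of the blocks gives a test for the dimension shared by that subset.

The next theorem describes the behavior under alternatives. It also shows that the variance $v=\Var\hat f$ cannot be reduced.

\begin{thm}[Power and optimality]\label{thm:power}
Assume the conditions of Theorem~\ref{thm:eq} or of Theorem~\ref{thm:joint}, without $H_0$.
\begin{enumerate}
\item[(a)] We have $\E\hat f=f(A)+O(n^{-11})$, $v=O(s/n)$ and $\hat v=v+o_p(s/n)$. Hence the power tends to one if $f(A)\sqrt{n/s}\to\infty$.
\item[(b)] If $\liminf nv/s>0$, then $\{\hat f-f(A)\}/\sqrt{\hat v}\xrightarrow{d}N(0,1)$. This variance condition holds under $H_0$, and within a small constant operator-norm distance of any such null sequence.
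\item[(c)] Under the same variance condition,
\[
\lim_{\epsilon\downarrow0}\liminf_{n\to\infty}\;\inf_{\tilde f}\sup_{\|A'-A\|\le\epsilon}\frac{\E_{A'}\{\tilde f-f(A')\}^2}{v}=1,
\]
where the infimum is over all estimators. The estimator $\hat f$ attains this limit.
\end{enumerate}
\end{thm}

Part (b) gives confidence intervals for the misalignment and the local power of the test. The neighborhoods in (c) include weak components of arbitrary rank. We make no efficiency claim for the smaller model in which the ranks of the $A_k$ are known exactly.

\section{Method}\label{sec:method}

\subsection{Noise level estimation}

Let the $\sigma_k$ be unknown constants. The windows are given in the units of the data, and the assumptions are imposed after dividing block $k$ and its window by $\sigma_k$. Let $\mu_{k,1}\ge\dots\ge\mu_{k,p_k\wedge n}$ be the squared singular values of $X_k$, and put
\begin{equation}\label{sig}
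\hat\sigma_k^2=\frac{n\sum_{i>r_k}\mu_{k,i}}{(n-r_k)(p_k-r_k)-\sum_{j\le r_k<i}\mu_{k,i}/(\mu_{k,j}-\mu_{k,i})}.
\end{equation}

\begin{prop}\label{prop:noise}
(a) Under Assumption~\ref{a1}, if $\rank A_k=r_k\le(1-\tau)(p_k\wedge n)$, then $\hat\sigma_k^2=\sigma_k^2+O_p(1/n)$.

(b) Replace $E_k'$ by $\hat\sigma_kE_k'$ in \eqref{stat}, for any estimators with $\hat\sigma_k^2=\sigma_k^2+o_p((sn)^{-1/2})$. Then the normal limits and the power statement above remain valid.
\end{prop}

In the setting of (a), unknown noise levels therefore cost nothing when $s=o(n)$, even if the individual ranks are proportional to $n$.

\subsection{Evaluation by simulation}

With more separation, the polynomials are unnecessary. Extend $f$ to complex arguments by the holomorphic functional calculus:
\[
P_k(Z)=\psi_k(Z_k^\top Z_k),\qquad L(Z)=\sum_k\{I-P_k(Z)\},\qquad f(Z)=\tr\varphi(L(Z)).
\]

\begin{prop}\label{prop:mc}
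Suppose also that $2\chi_k\le1-\delta$ at all endpoints. Let $f_1,\dots,f_B$ be conditionally independent draws of $f(X+iE')$ with average $\bar f$, where $B\to\infty$ and $B\le n$. The normal limits in Theorems~\ref{thm:eq}--\ref{thm:power} remain valid with $\re\bar f$ in place of $\hat f$ and $-\re B^{-1}\sum_b(f_b-\bar f)^2$ in place of $\hat v$.
\end{prop}

\subsection{A closed form for bounded ranks}

Index the leading sample right singular vectors $\hat w_\alpha$ by $\alpha=(k,i)$, $i\le r_k$. Let $\hat x_\alpha$ be the larger root of $(1+x)(x+y_k)/x=\mu_{k,i}/\hat\sigma_k^2$, and put
\[
\hat\gamma_\alpha=\frac{\hat x_\alpha+y_k}{\hat x_\alpha^2-y_k},\qquad \tilde w_\alpha=(1+\hat\gamma_\alpha)^{1/2}\hat w_\alpha .
\]
This is the usual correction for shrinkage (Benaych-Georges and Nadakuditi, 2012); Kim and Jung and Song et al.\ use related weights. Let $\hat G$ be the $R\times R$ matrix with identity diagonal blocks and entries $\tilde w_\alpha^\top\tilde w_\beta$ elsewhere. Let $\hat\Pi$ project onto its $s$ leading eigenvectors. Define
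\[
\check f=sK-\tr\hat\Pi\hat G,\qquad
\check v=\frac2n\sum_{\alpha,\beta}\hat\Pi_{\alpha\beta}^2\,\hat\gamma_\alpha\hat\gamma_\beta\,\hat\rho_{\alpha\beta}.
\]
Here $\hat\rho_{\alpha\beta}=1$ for indices in different blocks, and
$\hat\rho_{\alpha\beta}=(K-1)^2(\hat x_\alpha\hat x_\beta+y_k)/(\hat x_\alpha\hat x_\beta-y_k)$ for two indices in block $k$.

\begin{thm}[Closed-form test]\label{thm:closed}
Let $K$ and $r_k=\rank A_k$ be fixed and $y_k\in[\tau,1/\tau]$. Suppose the nonzero singular values of $A_k/\sigma_k$ lie in $[y_k^{1/4}+\delta,C_0]$, with ties allowed. If $\rj=s\ge1$ and $\liminf\ell_{s+1}>0$, then $\check f/\sqrt{\check v}\xrightarrow{d}N(0,1)$.
\end{thm}

Consistent estimates may of course replace the integers $r_k$. The theorem accounts for the estimation of the weights, the SNRs and the noise levels, whereas the weighted statistic in Theorem 5 of Kim and Jung uses oracle values.

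\section{Conclusions}

Alignment can be tested with a standard normal calibration at the level of subspaces, for ranks proportional to the sample size, and down to the spectral separation threshold.

Some limitations remain. The noise is Gaussian and $K$ is fixed. The constants in Assumption~\ref{a2} are not sharp, and we have not treated unknown noise levels when $s$ is proportional to $n$. For growing ranks outside the range of Proposition~\ref{prop:mc}, evaluating \eqref{stat} may be expensive. The results are asymptotic, and we report no numerical study.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Technical details and proofs}\label{sec:proofs}

An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-Ce^{-cn}$. Let $W$ have the law of $(E+iE')/\sqrt2$, which is invariant under multiplication by a unit complex number. Put $\eta=\sqrt{s/n}$. We use two published results.

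\begin{enumerate}
\item[(F1)] (Bandeira et al., 2023, Theorem 2.1.) Let $Y=Y_0+\sum_jg_jY_j$ with Hermitian coefficients of dimension $O(n)$ and independent standard normal $g_j$. Suppose $\|\sum_{j\ge1}Y_j^2\|=O(1)$ and the covariance matrix of the entries of $Y$ has norm $O(1/n)$. For each $\epsilon>0$, w.o.p.\ the spectrum of $Y$ lies within $\epsilon$ of that of $Y_0\otimes1+\sum_jY_j\otimes s_j$, where the $s_j$ are free standard semicircular elements.
\item[(F2)] (Chatterjee, 2009, Theorem 2.2.) Let $F$ be a real polynomial in a standard Gaussian vector. Its total variation distance from the normal law with the same mean and variance is at most $2\sqrt5\,(\E\|\nabla F\|^4\,\E\|\nabla^2F\|^4)^{1/4}/\Var F$.
\end{enumerate}

\subsection{The spectrum under complex noise}

Let $\Gc(C)$ be the set of complex tuples $Z$ such that $\|Z\|\le C$, $\|(z-Z_k^\top Z_k)^{-1}\|\le C$ on the two parabolas of block $k$, and $\rank P_k(Z)=r_k$. In case \eqref{fj}, require also that $\|(z-L(Z))^{-1}\|\le C$ on $\re z=\theta$, and that $L(Z)$ have exactly $s$ eigenvalues to the left of this line. By a Neumann series and continuity, a small constant operator-norm neighborhood of $\Gc(C)$ lies in $\Gc(2C)$.

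\begin{lem}\label{lem:good}
Let $\varrho\in(1,2]$ be a constant with $\varrho^2\chi_k\le1-\delta/2$ at all endpoints; one exists by Assumption~\ref{a1}. For some $C$, w.o.p.\ $A+\omega W\in\Gc(C)$ for all complex $|\omega|\le\varrho$.
\end{lem}

\begin{proof}
Consider one block and drop its index. Fix an endpoint $a$.

\emph{Step 1: $\chi(\zeta)\le\chi(a)$ when $\re\zeta=a$.} With $\vartheta=\chi(a)$, the inequality $\chi(\zeta)\le\vartheta$ is equivalent to
\[
\vartheta-T-|\zeta|^2S\ge0\quad\text{and}\quad
(\vartheta-T-|\zeta|^2S)\Bigl(\frac{\vartheta-T}S+|\zeta|^2\Bigr)\ge|y-1|.
\]
Both hold at $\zeta=a$. They persist along the vertical line, because $S$, $T$ and
$T+|\zeta|^2S=(2n)^{-1}\sum_i(|\zeta-\lambda_i|^{-2}+|\zeta+\lambda_i|^{-2})$
all decrease as $|\operatorname{Im}\zeta|$ grows.

\emph{Step 2: the free model.} Write $[Z]=\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$. For bounded $\zeta$ with $\re\zeta=a$, put $D=\zeta-[A]$ and $G=D^{-1}$. The blocks of $G$ satisfy
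\[
n\chi(\zeta)=\|G_{12}\|_F^2+\|G_{11}\|_F\|G_{22}\|_F .
\]
Let $B_\alpha=n^{-1/2}[e_ie_j^\top]$ for $\alpha=(i,j)$. The free version of $[W]$ is $\sum_\alpha B_\alpha\otimes c_\alpha$ with free circular $c_\alpha$. On the full Fock space, $c_\alpha=l_\alpha+\tilde l_\alpha^*$, where the $l_\alpha,\tilde l_\alpha$ are isometries with mutually orthogonal ranges. Put $\Lambda=\sum B_\alpha\otimes l_\alpha$ and $\tilde\Lambda=\sum B_\alpha\otimes\tilde l_\alpha$. Since $\tilde\Lambda^*G\Lambda=0$,
\begin{equation}\label{factor}
D-\omega(\Lambda+\tilde\Lambda^*)=(D-\omega\tilde\Lambda^*)\,G\,(D-\omega\Lambda).
\end{equation}
We have $\|(G\Lambda)^m\|^2=\|\Phi^m(I)\|$ for the positive map $\Phi(M)=\sum_\alpha B_\alpha G^*MGB_\alpha$. Direct multiplication gives
\begin{equation}\label{self}
\sum_\alpha B_\alpha NB_\alpha=n^{-1}\diag\{(\tr N_{22})I_p,(\tr N_{11})I_n\}+O(\|N\|/n).
\end{equation}
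Take $M=\diag(\|G_{22}\|_FI_p,\|G_{11}\|_FI_n)$, which has bounded condition number. Then $\Phi(M)\preceq\{\chi(\zeta)+O(1/n)\}M$. Hence $\sum_m(\omega G\Lambda)^m$ converges geometrically, and $D-\omega\Lambda$ has a bounded inverse. The adjoint of the first factor in \eqref{factor} is handled in the same way.

Apply (F1) to the Hermitian dilation of $\zeta-[A+\omega W]$. A finite net in $(\zeta,\omega)$ and the bound $\|W\|\le C$ show that w.o.p.\ this matrix has a uniformly bounded inverse. Large $|\zeta|$ need no argument. The lower right block of the inverse is $\zeta(\zeta^2-Z^\top Z)^{-1}$ with $Z=A+\omega W$, which gives the bound on the parabola. Continuity in $\omega$ gives $\rank P_k(Z)=r_k$. Call $\Omega$ the event that these bounds hold for all blocks and all $|\omega|\le\varrho$.

\emph{Step 3: the line $\re z=\theta$ under Assumption~\ref{a2}(i).} Fix $\omega$ and real unit vectors $x,x'$, and consider
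\[
x^\top\{P_k(A+\omega W)P_l(A+\omega W)-P_kP_l\}x'.
\]
On $\Omega$ this is bounded and $C$-Lipschitz in $W$, by the resolvent identity. Its integral over $\Omega$ is zero, by the mean value property in $\omega$ and the invariance of $\Omega$ under $W\mapsto e^{i\phi}W$. Apply Gaussian concentration to a bounded Lipschitz extension. The probability that $\Omega$ holds and the displayed quantity exceeds $\epsilon$ in modulus is at most $Ce^{-c\epsilon^2n}$.

Let $V_k$ be a real orthonormal basis of the range of $P_k$, and $\tilde V_k=P_k(Z)V_k$. Concatenate these into $V$ and $\tilde V$. Since $P_k(Z)^\top=P_k(Z)$, a net argument gives $\|\tilde V^\top\tilde V-V^\top V\|\le C\epsilon$ w.o.p., uniformly in $\omega$, provided $R\le c\epsilon^2n$. For small $\epsilon$ it follows that $P_k(Z)=\tilde V_k(\tilde V_k^\top\tilde V_k)^{-1}\tilde V_k^\top$. With $\tilde D=\diag(\tilde V_k^\top\tilde V_k)$ and $\xi=K-z$,
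\[
(L(Z)-z)^{-1}=\xi^{-1}\{I+\tilde V(\xi\tilde D-\tilde V^\top\tilde V)^{-1}\tilde V^\top\}.
\]
The point $\xi$ is at distance at least $g$ from zero and from the spectrum of $V^\top V$. Only bounded $\xi$ matter, so taking $\epsilon$ to be a small multiple of $g$ bounds this inverse. The eigenvalue count follows by continuity in $\omega$.

\emph{Step 4: Assumption~\ref{a2}(ii).} Put $d=C_*/g$. The difference $P_k(Z)-P_k$ is a block of a sum of integrals of $(\zeta-[Z_k])^{-1}-(\zeta-[A_k])^{-1}$ along $\re\zeta=\pm a_k,\pm b_k$. Its norm is at most $C\|W\|\int(d^2+t^2)^{-1}dt\le C(\tau)/d$ w.o.p. For large $C_*$ this gives $\|L(Z)-L\|\le g/2$, which suffices.
\end{proof}

Below, gradients are measured in the Frobenius norm, and Hessians as bilinear forms with respect to that norm.

\begin{lem}\label{lem:der}
For fixed $C$, uniformly on $\Gc(C)$, the function $h-f$ and its first two derivatives are $O(n^{-11})$, and
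\[
|h|=O(s),\qquad\|\nabla h\|_F=O(\sqrt s),\qquad\|\nabla^2h\|=O(1).
\]
Everywhere, $h$ and its first two derivatives are bounded by $(C'+C'\|Z\|)^{C'\log^4n}$.
\end{lem}

\begin{proof}
The resolvents stay bounded within a constant distance of the parabolas and of the line. Use Cauchy's formula on the boundary of a large disc with such neighborhoods removed, first for $\psi_{k,n}$ and then for $\varphi_n$. This gives $|h-f|=O(n\cdot n^{-12})$ on $\Gc(2C)$. Cauchy's estimates give the same bound for derivatives on $\Gc(C)$.

The resolvent formula gives $\|DP_k(Z)[H]\|_F\le C'\|H\|_F$. In case \eqref{fj}, $Df[H]=\tr\varphi'(L)DL[H]$, and $\varphi(L)$ and $\varphi'(L)$ are bounded with rank at most $s$. In case \eqref{feq}, $f=K^2s-\tr\{\sum_kP_k(Z)\}^2$, and the sum has rank at most $Ks$. This bounds $f$ and $\nabla f$. The second derivative $D^2f[H,H']$ is a sum of contour integrals of traces of products. Each product has one factor from $H$, one from $H'$ and bounded other factors, so it is $O(\|H\|_F\|H'\|_F)$.

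Finally, the approximating polynomials are bounded on fixed discs, so their coefficients are $e^{O(\log^2n)}$. This gives the last claim.
\end{proof}

By the last claim, events of probability $Ce^{-cn}$ contribute only exponentially small amounts to the moments below.

\subsection{Proof of Theorems~\ref{thm:eq}, \ref{thm:joint} and \ref{thm:power}(a), (b)}

\emph{Step 1: expansion.} In standardized coordinates, $\Wc$ maps the monomial $w^\alpha$ to the Hermite polynomial $\mathrm{He}_\alpha$. Both families are orthogonal with squared norms $\alpha!$, under the complex and the real Gaussian law respectively. Hence, for every polynomial $q$,
\begin{equation}\label{iso}
\E\,\Wc q(X)=q(A),\qquad \E|\Wc q(X)|^2=\E|q(A+W)|^2 .
\end{equation}
In particular $\E\hat f=h(A)=f(A)+O(n^{-11})$.

Write $u_A(W)=h(A+W)-h(A)=\sum_{m\ge1}h_m(W)$ with $h_m$ homogeneous of degree $m$. Put $F_m(E)=\E'h_m(E+iE')$. Then $\hat f-h(A)=\sum_mF_m(E)$ is an orthogonal sum. The two lemmas and the Gaussian Poincar\'e inequality in $L^4$ give $\|u_A(\varrho W)\|_{L^4}\le C\eta$. Averaging $e^{-im\phi}u_A(\varrho e^{i\phi}W)$ over $\phi$ yields
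\begin{equation}\label{tail}
\|F_m\|_{L^2}\le\|h_m(W)\|_{L^4}\le C\eta\varrho^{-m}.
\end{equation}
Thus $v=O(\eta^2)$.

\emph{Step 2: normality.} Lemma~\ref{lem:der} holds on a ball of constant radius around $A$. Cauchy's estimates therefore give, for every complex tuple $H$,
\begin{equation}\label{hom}
\|\nabla h_m(H)\|_F\le C_m\sqrt s\,(1+\|H\|)^{m},\qquad\|\nabla^2h_m(H)\|\le C_m(1+\|H\|)^{m}.
\end{equation}
Fix $M$. As a function of $\sqrt nE$, the sum $\sum_{m\le M}F_m$ has gradient $O(\eta)$ and Hessian $O(1/n)$ in $L^4$. Suppose $v\ge c\eta^2$. For large $M$ this sum has variance at least $c\eta^2/2$, so by (F2) it is within $O((sn)^{-1/2})$ of a normal law. Letting $M\to\infty$ in \eqref{tail} gives $\{\hat f-f(A)\}/\sqrt v\xrightarrow{d}N(0,1)$.

\emph{Step 3: the variance estimator.} Subtracting a constant from $h$ does not change $\hat v$, so $\hat v=\{\Wc u_A(E)\}^2-\Wc(u_A^2)(E)$. Define $\hat v_M$ in the same way from $u=\sum_{m\le M}h_m$. By \eqref{iso}, \eqref{tail} and H\"older's inequality,
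\[
\E|\hat v-\hat v_M|\le C\eta^2\varrho^{-M},\qquad \E\hat v_M=\sum_{m\le M}\E F_m^2 .
\]
Also $\hat v_M=-\E'(u-\E'u)^2$, with $u$ evaluated at $E+iE'$. Its derivative in a unit direction $e$ of $\sqrt nE$ is
\[
-2\,\E'\{(u-\E'u)(\partial_eu-\E'\partial_eu)\}.
\]
By Cauchy--Schwarz, the Poincar\'e inequality in $E'$ and \eqref{hom}, this is at most $C_M\eta n^{-1}(1+\|E\|)^{2M}$, uniformly in $e$. The Poincar\'e inequality in $E$ now gives $\Var\hat v_M=O(\eta^2/n^2)=o(\eta^4)$. Hence $\hat v=v+o_p(\eta^2)$.

\emph{Step 4: the variance under $H_0$.} Let $J$ be an $n\times s$ orthonormal basis of $\ker L$. Consider $n\times s$ matrices $\Xi_k$ with $P_k\Xi_k=0$ and $\sum_k\Xi_k=0$. Each $\Xi_k$ is orthogonal to $J$, so these tuples form a space of dimension at least
\[
s\Bigl\{\sum_k(n-r_k)-(n-s)\Bigr\}\ge\tau sn .
\]
Put $A_k(t)=A_k\exp\{t(J\Xi_k^\top-\Xi_kJ^\top)\}$. In case \eqref{fj}, second-order perturbation of $\ker L$ gives
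\[
f(A(t))=t^2\min_{N^\top J=0}\sum_k\|(I-P_k)N-\Xi_k\|_F^2+O(t^3)=t^2\sum_k\|\Xi_k\|_F^2+O(t^3).
\]
In case \eqref{feq}, the coefficient of $t^2$ is $2K\sum_k\|\Xi_k\|_F^2$.

For real arguments $f\ge0=f(A)$, so $\nabla f(A)=0$. Also $\|A_k'(0)\|_F\le2C_0\|\Xi_k\|_F$. Thus $\nabla^2f(A)$ has at least $\tau sn$ eigenvalues above a positive constant, and
\[
v\ge\E F_2^2=\|\nabla^2h(A)\|_{\mathrm{HS}}^2/(2n^2)\ge c\eta^2 .
\]
Together with Steps 2 and 3, this proves Theorems~\ref{thm:eq} and~\ref{thm:joint}.

\emph{Step 5: continuity.} For small $\|A'-A\|$, Cauchy's estimates give w.o.p.\
$\|\nabla h(A'+W)-\nabla h(A+W)\|_F\le C\sqrt s\,\|A'-A\|$. By the Poincar\'e inequality,
\begin{equation}\label{cont}
\|u_{A'}(W)-u_A(W)\|_{L^2}\le C\eta\|A'-A\|+o(\eta).
\end{equation}
The variance of $\hat f$ under $A'$ is $\|u_{A'}(W)\|_{L^2}^2$, so the bound of Step 4 extends to a neighborhood. \qed

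\subsection{Proof of Theorem~\ref{thm:power}(c)}

Attainment follows from \eqref{iso}, \eqref{cont} and Lemma~\ref{lem:der}. For the lower bound, fix a small radius $\epsilon_0$, a large $M$ and $\epsilon\ll\epsilon_0$. Draw the signal as $A'=A+\epsilon E_0$, where $E_0$ is an independent copy of $E$. Then $\|A'-A\|\le\epsilon_0$ w.o.p. Put
\[
\Psi=v^{-1/2}\sum_{m\le M}\epsilon^{-m}F_m(E_0),\qquad Y=v^{-1/2}\{h(A')-\E h(A')\}.
\]
The Poincar\'e inequality gives $\Var Y\le C\epsilon^2$. Gaussian integration by parts, \eqref{tail} and \eqref{cont} give
\[
\E Y\Psi=v^{-1}\sum_{m\le M}\E\{h_m(W)\overline{u_{A'}(W)}\}=1+O(\varrho^{-M}+\epsilon)+o(1).
\]
The data are $X=A+(1+\epsilon^2)^{1/2}\tilde E$, where $\tilde E$ has the law of $E$. Mehler's formula gives
\[
H:=\E(\Psi\mid X)=v^{-1/2}\sum_{m\le M}(1+\epsilon^2)^{-m/2}F_m(\tilde E),\qquad\Var H\le1 .
\]

Pass to a subsequence along which all these variances converge, with $\Var H\to\mathcal I\in(0,1]$ and $\E Y\Psi\to\beta$. By (F2), both $H$ and the pair $(Y,\Psi)$ are asymptotically normal. The gradient argument of Step 3 shows that $\Var(\Psi\mid X)$ converges in probability to a constant. Applying (F2) conditionally, the law of $\Psi-H$ given $X$ converges in probability to a fixed centered normal law.

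For $t\in\mathbb R$, reweight the prior by a density proportional to $e^{t\Psi}\mathbf 1\{|\Psi|\le d_n\}$, where $d_n\to\infty$ slowly enough. The likelihood ratio of $X$ against the original mixture is then $\exp(tH-t^2\mathcal I/2)+o_p(1)$. Under the reweighted prior, $Y$ is asymptotically normal with mean $t\beta$ and variance at most $C\epsilon^2$. By contiguity, $\|A'-A\|\le\epsilon_0$ still holds with probability tending to one.

Suppose $\tilde f$ has risk at most $\kappa^2v$ throughout the ball. Then $v^{-1/2}\{\tilde f-\E h(A')\}$, centered under the original prior, estimates $t\beta$. For every $t$ and every truncation of squared loss, its limiting risk is at most $(\kappa+C\epsilon)^2$. The H\'ajek--Le Cam local asymptotic minimax theorem gives $(\kappa+C\epsilon)^2\ge\beta^2/\mathcal I\ge\beta^2$. Letting $\epsilon\to0$ and $M\to\infty$ yields $\kappa\ge1$. \qed

\subsection{Proof of Propositions~\ref{prop:noise} and~\ref{prop:mc}}

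By rescaling, assume that the true noise levels are one.

\emph{Proposition~\ref{prop:noise}(a).} Drop the block index. Let $X_t=A+E_t$, where $E_t$ is a matrix Brownian motion with $E_1=E$. Use the notation of Lemma~\ref{lem:good}, with $\zeta$ the lower endpoint $a$. For $0\le t\le1$, the operator
\[
(D-\sqrt t\Lambda^*)G(D-\sqrt t\Lambda)=D+t\sum_\alpha B_\alpha GB_\alpha-\sqrt t(\Lambda+\Lambda^*)
\]
has a bounded inverse. The numbers $\zeta_j=a+tn^{-1}\tr G_{jj}$, $j=1,2$, are at least $a\{1-T(a)\}\ge a\delta$. By \eqref{self}, (F1) and a net in $t$, w.o.p.\ the point $z_t=\zeta_1\zeta_2$ stays a constant distance from the spectrum of $X_t^\top X_t$ for all $t\le1$. Since $z_0=a^2$, exactly $r$ eigenvalues exceed $z_t$.

Put $m(z)=n^{-1}\sum_{i\le p\wedge n}(z-\mu_i)^{-1}$ and $d=|y-1|$. With $\oint$ the integral over $|z|=z_t$ divided by $2\pi i$, define
\[
Q_0=\oint zm,\qquad Q_1=\oint(zm^2+d\,m),\qquad Q_2=\oint(\tfrac23zm^3+d\,m^2).
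\]
These are smooth functions of $X_t$ while the gap is open. The squared singular values have drift $n^{-1}\{p\vee n+\sum_{j\ne i}(\mu_i+\mu_j)/(\mu_i-\mu_j)\}$ and orthogonal martingale parts with quadratic variation rates $4\mu_i/n$. Hence $m(z)$ has drift $-(zm^2+d\,m)'+O(1/n)$ and quadratic variation rate $O(n^{-2})$. By It\^o's formula and integration by parts, the drifts of $Q_0,Q_1,Q_2$ are $Q_1,Q_2,0$, up to $O(1/n)$, and their martingale parts are $O_p(1/n)$.

Put $\nu=(n-r)(p-r)/n^2$ and $e=n^{-1}\sum_{j\le r}\lambda_j^{-2}\le T(a)\le1-\delta$. At time zero, $(Q_0,Q_1,Q_2)=(0,\nu,-2\nu e)$. Therefore both $Q_0(1)$ and $\{\nu+Q_1(1)\}/2$ equal $\nu(1-e)+O_p(1/n)$, and $\nu(1-e)$ is bounded below. Evaluating residues,
\[
Q_0=\frac1n\sum_{i>r}\mu_i,\qquad Q_1=\nu-\frac2{n^2}\sum_{j\le r<i}\frac{\mu_i}{\mu_j-\mu_i}.
\]
So the ratio of the two quantities is \eqref{sig}.

\emph{Proposition~\ref{prop:noise}(b).} For $t\in\mathbb C^K$, define $\Wc_t$, $\hat f(t)$ and $\hat v(t)$ using $\sqrt{t_k}E_k'$. They are polynomial in $t$, and $\Wc_t=\Wc\Wc_{t-1}$. By \eqref{iso} and Jensen's inequality,
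\[
\E|\Wc_tq(X)|^2\le\E|q(Z_t)|^2,\qquad (Z_t)_k=A_k+W_k+i\sqrt{t_k-1}\,E_k',
\]
with $W$ independent of $E'$. On a small polydisc around $(1,\dots,1)$, we have $Z_t\in\Gc(C)$ w.o.p. Thus $\|h(Z_t)\|_{L^2}\le Cs$ and $\|h(Z_t)-\E h(Z_t)\|_{L^4}\le C\eta$. It follows that $\E|\hat f(t)|\le Cs$ and, after centering $h$, that $\E|\hat v(t)|\le C\eta^2$. By Cauchy's formula, the Lipschitz constants of $\hat f(t)$ and $\hat v(t)$ on a smaller polydisc are $O_p(s)$ and $O_p(\eta^2)$. The substitution therefore changes them by $o_p(\eta)$ and $o_p(\eta^2)$.

\emph{Proposition~\ref{prop:mc}.} Now Lemma~\ref{lem:good} applies with $\varrho=\sqrt2$, and $X+iE'$ has the law of $A+\sqrt2W$. So w.o.p.\ every draw of $f$ is within $O(n^{-11})$ of the corresponding draw of $h$. Since $\|u_A(\sqrt2W)\|_{L^4}\le C\eta$, the two simulation errors are $O_p(\eta/\sqrt B)$ and $O_p(\eta^2/\sqrt B)$. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

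By Proposition~\ref{prop:noise}(a), we may take $\hat\sigma_k=\sigma_k=1$. Let $V_k$ contain the right singular vectors of $A_k$, and let $V=(V_1,\dots,V_K)$. Pass to a subsequence along which $y_k$, $x_{k,i}=\lambda_{k,i}^2$ and $V^\top V$ converge. Write the matrix of the $\tilde w_\alpha$ in block $k$ as $V_kC_k+N_k$, with $V_k^\top N_k=0$. Put $N=(N_1,\dots,N_K)$ and $\Nc=N^\top N-\diag(\hat\gamma_\alpha)$.

\emph{Step 1: one block.} Drop $k$. Write $XV=O\Gamma^{1/2}$ with $O^\top O=I$, so that $\Gamma\to\diag(x_i+y)$. The Wishart matrix $\mathcal E=X(I-P)X^\top$ is independent of $XV$ and orthogonally invariant. Let $\pi$ be the Marchenko--Pastur law with ratio $y$. For $q$ analytic near $[0,(1+\sqrt y)^2]$, put
\[
\mathbb G(q)=\sqrt p\,\Bigl\{O^\top q(\mathcal E)O-\Bigl(\int q\,d\pi\Bigr)I\Bigr\}.
\]
Linear spectral statistics of $\mathcal E$ differ from $p\int q\,d\pi$ by $O_p(1)$, uniformly over $q$ bounded on a fixed complex neighborhood (Bai and Silverstein, 2004). In the eigenbasis of $\mathcal E$, the frame $O$ is Haar distributed. By the central limit theorem for Gaussian quadratic forms, the entries $\mathbb G(q)_{ij}$, $i\le j$, are asymptotically independent centered Gaussian processes with variances $(1+\delta_{ij})\Var_\pi q$. Cauchy's formula gives $\|\mathbb G(q)\|\le O_p(1)\sup|q|$, with the supremum over that neighborhood. Thus consistently estimated parameters in $q$ may be replaced by their limits.

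We have $\hat x_i-x_i\to0$ in probability (Benaych-Georges and Nadakuditi, 2012). Set
\[
\phi_i(\xi)=\frac1{\mu_i-\xi},\qquad c_{ij}=\frac1{\hat x_i\hat x_j-y},\qquad\kappa_{ij}=\Bigl(1+\frac y{\hat x_i}\Bigr)\Bigl(1+\frac y{\hat x_j}\Bigr).
\]
From $\int\phi_i\,d\pi=1/(\hat x_i+y)$ and partial fractions,
\[
\int(1,\xi,\xi^2)\,\phi_i\phi_j\,d\pi=c_{ij}\bigl(\kappa_{ij}^{-1},\;1,\;1+y+y/\hat x_i+y/\hat x_j\bigr).
\]
So $q_{ij}=(\xi/\kappa_{ij}-1)\phi_i\phi_j$ has mean zero under $\pi$. Differentiate the three integrals in $\mu_i$ and $\mu_j$, using $d(1/\hat x_i)/d\mu_i=-c_{ii}$, to get
\[
\int q_{ij}^2\,d\pi=\frac{y\,c_{ii}c_{jj}}{\kappa_{ij}^2}\cdot\frac{\hat x_i\hat x_j+y}{\hat x_i\hat x_j-y}.
\]

The sample left singular vectors satisfy $\hat u_i=\phi_i(\mathcal E)Ob_i$ with $b_i=\Gamma O^\top\hat u_i$. Hence $b_i=\Gamma b_i/(x_i+y)+o_p(1)$. Together with orthonormality of the $\hat u_i$, this gives $b_i=(\kappa_{ii}/c_{ii})^{1/2}Ue_i+o_p(1)$, where $U$ is a random orthogonal matrix commuting with the limit of $\diag(x_i)$. From $\hat w_i=X^\top\hat u_i/\sqrt{\mu_i}$ we obtain $C=U+o_p(1)$ and the exact identity
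\[
\Nc_{ij}=(\hat\gamma_i\hat\gamma_j)^{1/2}\,\hat u_i^\top(\mathcal E/\kappa_{ij}-I)\hat u_j=(\hat\gamma_i\hat\gamma_j/p)^{1/2}\,b_i^\top\mathbb G(q_{ij})b_j .
\]
The limit of $q_{ij}$ depends on $i,j$ only through $x_i,x_j$. So the entries of $\sqrt n\,U\Nc U^\top$ on and above the diagonal are asymptotically independent centered normal. With $\gamma_i$ the limit of $\hat\gamma_i$, their variances are
\[
(1+\delta_{ij})\gamma_i\gamma_j\frac{x_ix_j+y}{x_ix_j-y}.
\]

\emph{Step 2: different blocks.} Choose the signs of the $\hat u_i$ as functions of $X_kX_k^\top$. Given $X_kV_k$ and $X_kX_k^\top$ for all $k$, the $N_k$ are independent and invariant under rotations of $\ker P_k$. Also $N_k^\top N_k\to\diag(\gamma_{k,i})$. Hence $V^\top N=O_p(n^{-1/2})$. The entries of $\sqrt n\,U_kN_k^\top N_lU_l^\top$, $k<l$, are asymptotically independent $N(0,\gamma_\alpha\gamma_\beta)$, and independent of the diagonal blocks.

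\emph{Step 3: perturbation.} Let $C=\diag(C_k)$, and let $\Nc^{\rm d}$ be the block diagonal part of $\Nc$. Then $C^\top C=I-\Nc^{\rm d}$, and
\[
KI-\hat G=C^\top(KI-V^\top V)C+(K\Nc^{\rm d}-\Nc)-C^\top V^\top N-N^\top VC .
\]
Let $\Pi_n$ project onto the $s$-dimensional kernel of the first term, whose other eigenvalues are bounded away from zero. The columns of $VC\Pi_n$ lie in $\ker L$, so $N^\top VC\Pi_n=0$. First-order perturbation gives
\[
\check f=\tr\Pi_n(K\Nc^{\rm d}-\Nc)+O_p(1/n).
\]
After conjugation by $\diag(U_k)$, both $\Pi_n$ and $\hat\Pi$ converge to the projection $\Pi$ onto the kernel of the limit of $KI-V^\top V$. By Steps 1 and 2, $\sqrt n\check f$ converges to a centered normal law with variance $2\sum\Pi_{\alpha\beta}^2\gamma_\alpha\gamma_\beta\rho_{\alpha\beta}>0$. The conjugation mixes only indices of the same block with equal limiting SNR, so it leaves this expression unchanged. Hence $n\check v$ converges to the same variance. \qed

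\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Andreou, E., Gagliardini, P., Ghysels, E. and Rubin, M. (2019). Inference in group factor models with an application to mixed-frequency data. \emph{Econometrica} 87.
\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32.
\item Bandeira, A., Boedihardjo, M. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234.
\item Bao, Z., Ding, X. and Wang, K. (2021). Singular vector and singular subspace distribution for the matrix denoising model. \emph{Ann. Statist.} 49.
\item Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform. \emph{Comm. Pure Appl. Math.} 14.
\item Benaych-Georges, F. and Nadakuditi, R. R. (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111.
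\item Biane, P. (1997). Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems. \emph{J. Funct. Anal.} 144.
\item Cai, T. T. and Low, M. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143.
\item Dozier, R. B. and Silverstein, J. W. (2007). Analysis of the limiting spectral distribution of large dimensional information-plus-noise type matrices. \emph{J. Multivariate Anal.} 98.
\item Feng, Q., Jiang, M., Hannig, J. and Marron, J. S. (2018). Angle-based joint and individual variation explained. \emph{J. Multivariate Anal.} 166.
\item Kim, K. and Jung, S. (2026). Testing and segmentation of joint and individual components in integrative multi-source factor models. arXiv:2610.01313.
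\item Lehner, F. (1999). Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121.
\item Lock, E., Hoadley, K., Marron, J. S. and Nobel, A. (2013). Joint and individual variation explained (JIVE) for integrated analysis of multiple data types. \emph{Ann. Appl. Stat.} 7.
\item Pereira, R., Mestre, X. and Gregoratti, D. (2024). Consistent estimation of a class of distances between covariance matrices. \emph{IEEE Trans. Inform. Theory} 70.
\item Sergazinov, R., Taeb, A. and Gaynanova, I. (2024). A spectral method for multi-view subspace learning using the product of projections. arXiv:2410.19125.
\item Song, X., Yang, Y. and Ma, C. (2026). Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617.
\item Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18.
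\item Stefanski, L. A. and Cook, J. R. (1995). Simulation-extrapolation: the measurement error jackknife. \emph{J. Amer. Statist. Assoc.} 90.
\item Vallet, P., Loubaton, P. and Mestre, X. (2012). Improved subspace estimation for multivariate observations of high dimension: the deterministic signals case. \emph{IEEE Trans. Inform. Theory} 58.
\item Yoon, C., Kim, M., Jung, S. and Ahn, J. (2026). Joint estimation of high-dimensional spiked covariance matrices via a partially shared subspace. arXiv:2607.08123.
\end{list}

\end{document}
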